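# One-sided and tame radical embeddings have representation dimension at most three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdmann, Holm, Iyama and Schröer proved that a subalgebra $A$ of a representation-finite algebra $B$ has representation dimension at most three if $\operatorname{rad}A=\operatorname{rad}B$. We weaken each of the two hypotheses. If $B$ is representation-finite, it suffices that $\operatorname{rad}A$ be a one-sided ideal of $B$. If the radicals coincide, it suffices that $B$ be tame or torsionless-finite. As an application, incidence algebras of interval orders have representation dimension at most three.

## 1. Introduction

Algebras are Artin algebras over a fixed commutative artinian ring, subalgebras contain the identity, and modules are finitely generated left modules. We write $D$ for the usual duality. Tame algebras are finite-dimensional over an algebraically closed field, and include the representation-finite ones.

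The representation dimension $\operatorname{repdim}A$ is the least global dimension of $\operatorname{End}_A(M)$, where $M$ is a generator-cogenerator. It is at most two exactly when $A$ is representation-finite [A]. Hence three is the best possible bound for a representation-infinite algebra.

### Known results

Let $A\subseteq B$ and $J=\operatorname{rad}A$.

1. If $B$ is representation-finite and $J=\operatorname{rad}B$, then $\operatorname{repdim}A\le3$ [EHIS, Theorem 1.1]. The authors remark that $J$ may be any *two-sided* ideal of $B$. See [I, §4] for variants.

2. If $B$ is representation-finite and $J$ is only a left ideal of $B$, then $A$ has finite finitistic dimension (Xi [X]). It also has extension dimension at most two ([ZMH, Theorem 4.2], [ZZ, Theorem 1.2]). Both conclusions would follow from $\operatorname{repdim}A\le3$.

3. An algebra is *torsionless-finite* if only finitely many indecomposable modules embed in projective modules. Such algebras have representation dimension at most three; see Ringel [R, 4.2]. They include all hereditary algebras and all algebras with radical square zero.

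4. Chen, Chen, Wen and Xia [CCWX] recently proved that tame algebras have representation dimension at most three.

### New results

**Theorem A.** *Let $A$ be a subalgebra of a representation-finite algebra $B$. If $\operatorname{rad}A$ is a left ideal or a right ideal of $B$, then $\operatorname{repdim}A\le3$.*

**Theorem B.** *Let $A$ be a subalgebra of $B$. Then $\operatorname{repdim}A\le3$ in each of the following cases.*

1. *$B$ is torsionless-finite and $\operatorname{rad}A$ is a two-sided ideal of $B$.*
2. *$B$ is tame and $\operatorname{rad}A=\operatorname{rad}B$, or more generally $\operatorname{rad}A=(\operatorname{rad}B)^n$ for some $n\ge1$.*

There is also a bound for arbitrary $B$.

**Theorem C.** *Let $A\subseteq B$ have the same radical $J$. Let $N$ be a generator-cogenerator of $B$ with $J\oplus DJ\oplus B/J\in\operatorname{add}N$. Then*
$$\operatorname{repdim}A\le\operatorname{gldim}\operatorname{End}_A(A\oplus DA\oplus N)\le\max\{3,\operatorname{gldim}\operatorname{End}_B(N)\}.$$

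Each of the three theorems contains [EHIS, Theorem 1.1]. Theorem A strengthens both (1) and (2). In Section 5 we apply it to a wild algebra that is not torsionless-finite and whose radical is not a two-sided ideal in *any* representation-finite overalgebra.

Results (3) and (4) are the cases $A=B$ of Theorem B. The subalgebras in Theorem B(2) are often wild. For example, $k1+\operatorname{rad}B$ is wild whenever $B$ is basic and its quiver has at least three arrows.

Theorems A and B(1) cannot be merged. Section 5 gives a hereditary algebra $B$ and a subalgebra of representation dimension four whose radical is a left ideal of $B$.

### Method and credit

The proof in [EHIS] uses that both $J$ and $DJ$ are $B$-modules, the first to handle projective $A$-modules and the second to handle injective ones. A one-sided ideal provides only one of these structures. The main new step is the construction in Section 3, which overcomes this by adding quotients of injective $B$-modules by certain semisimple *$A$-submodules*.

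Lemma 2.2 abstracts, in dual form, the splitting argument of [EHIS]. Theorem 4.2 combines a submodule-closed and a quotient-closed class, an idea from [A] and [R]. Theorem B(2) needs the result of [CCWX, §5] that the radical of a tame algebra generates only finitely many indecomposable modules. We include a direct proof of that result in Section 6.

## 2. Approximations

Maps are composed from right to left. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. A subcategory is *finite* if it has finitely many indecomposables up to isomorphism. We write $\operatorname{Sub}G$ and $\operatorname{Fac}G$ for the categories of submodules and quotients of finite direct sums of copies of $G$.

A *left $\mathcal C$-approximation* of $X$ is a map $X\to C$, with $C\in\mathcal C$, through which every map from $X$ to an object of $\mathcal C$ factors. If every module has one, $\mathcal C$ is *covariantly finite*. Finite subcategories are covariantly finite.

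For covariantly finite $\mathcal C$, let $\Sigma_{\mathcal C}X$ be the cokernel of the minimal left approximation of $X$. This operation commutes with direct sums and vanishes on $\mathcal C$. Write $X\sim_{\mathcal C}X'$ if $X\oplus C\cong X'\oplus C'$ for some $C,C'\in\mathcal C$. Every left $\mathcal C$-approximation $f$ of $X$ satisfies $\operatorname{Cok}f\sim_{\mathcal C}\Sigma_{\mathcal C}X$.

**Lemma 2.1** (Auslander; see [EHIS, Lemma 2.1]). *Let $M$ be a generator-cogenerator, $\mathcal M=\operatorname{add}M$, and $d\ge1$. Then $\operatorname{gldim}\operatorname{End}(M)\le d+2$ if and only if $\Sigma_{\mathcal M}^dX\in\mathcal M$ for every indecomposable $X$.*

We shall use the following elementary fact. If $h\colon X\to N$ is any map and $q\colon X\to X'$ is surjective, then
$$\operatorname{Cok}\big((h,q)\colon X\to N\oplus X'\big)\cong N/h(\operatorname{Ker}q).\tag{2.1}$$

For $J=\operatorname{rad}A$, put $DJ=D(J_A)\cong DA/\operatorname{soc}DA$.

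**Lemma 2.2.** *Let $\mathcal C\subseteq\operatorname{mod}A$ be a finite subcategory containing $J$ and $DJ$. Put $\mathcal M=\operatorname{add}(\mathcal C\cup\{A,DA\})$. For every indecomposable non-projective $X$,*
$$\Sigma_{\mathcal M}X\sim_{\mathcal M}\Sigma_{\mathcal C}X.$$
*In particular, if $\Sigma_{\mathcal C}X\in\mathcal C$ for all $X$, then $\operatorname{gldim}\operatorname{End}_A(M)\le3$ whenever $\operatorname{add}M=\mathcal M$.*

*Proof.* Let $f\colon X\to C$ be a left $\mathcal C$-approximation, with kernel $L$. If $X\subseteq I_0$ is an injective envelope, then $I_0/\operatorname{soc}I_0\in\operatorname{add}DJ$. So the map $X\to I_0/\operatorname{soc}I_0$ factors through $f$. Its kernel is $\operatorname{soc}X$, and hence $L$ is semisimple.

Extend an injective envelope $L\to I$ to a map $\delta\colon X\to I$. Then $\delta(L)=\operatorname{soc}I$, and
$$(f,\delta)\colon X\to C\oplus I$$
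is injective. Therefore every map $X\to DA$ factors through it. Every map $X\to A$ has image in $J\in\mathcal C$, because $X$ has no projective summand. Thus $(f,\delta)$ is a left $\mathcal M$-approximation.

Let $\pi\colon I\to I/\operatorname{soc}I$ be the projection. Since $I/\operatorname{soc}I\in\mathcal C$, we have $\pi\delta=vf$ for some $v$. The image of $(f,\delta)$ contains $0\oplus\operatorname{soc}I$, so
$$\operatorname{Cok}(f,\delta)\cong\operatorname{Cok}(f,vf)\cong\operatorname{Cok}f\oplus I/\operatorname{soc}I.$$
This proves the first assertion. The second follows from Lemma 2.1. ∎

## 3. One-sided ideals

In this section $A\subseteq B$, and $J=\operatorname{rad}A$ is a left ideal of $B$. We regard $B$-modules as $A$-modules by restriction. For a $B$-module $Y$, let $E(Y)$ be its injective envelope over $B$, and let
$$s(Y)=\{y\in Y: Jy=0\}$$
be its socle over $A$. In general $s(Y)$ is not a $B$-submodule. The $B$-submodule generated by any subset of $s(Y)$ belongs to $\operatorname{Fac}(B/J)$.

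**Theorem 3.1.** *Let $\mathcal N\subseteq\operatorname{mod}B$ be a finite subcategory that is closed under quotients and contains $J$, $B/J$ and $DB$. Let $Y_1,\dots,Y_t$ be its indecomposables. Then the $A$-module*
$$M=A\oplus DA\oplus A/J\oplus\bigoplus_{i=1}^t\Big(Y_i\oplus E(Y_i)/s(Y_i)\Big)$$
*satisfies $\operatorname{gldim}\operatorname{End}_A(M)\le3$.*

For left ideals, Theorem A follows by taking $\mathcal N=\operatorname{mod}B$. For right ideals, pass to opposite algebras and use $\operatorname{repdim}A=\operatorname{repdim}A^{\mathrm{op}}$.

*Proof.* Put
$$\mathcal C=\operatorname{add}\Big(A/J\oplus\bigoplus_i\big(Y_i\oplus E(Y_i)/s(Y_i)\big)\Big)\subseteq\operatorname{mod}A.$$
We verify the hypotheses of Lemma 2.2.

**Step 1: $\mathcal C$ contains $J$ and $DJ$.**

We have $J\in\mathcal C$ because $J\in\mathcal N$.

Suppose that $T\in\mathcal N$ is a submodule of an injective $B$-module $E$. The inclusion $T\subseteq E$ is isomorphic to a direct sum of inclusions $Y_i\subseteq E(Y_i)$ and an inclusion $0\subseteq E'$ with $E'$ injective. Since $E'\in\mathcal N$, we obtain
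$$E/s(T)\in\mathcal C.\tag{3.1}$$

Apply this with $E=DB$ and $T=B\,s(DB)\in\operatorname{Fac}(B/J)\subseteq\mathcal N$. Then $s(T)=s(DB)$, and this consists of the elements of $DB$ that vanish on $BJ=J$. Hence $DJ\cong DB/s(DB)$ lies in $\mathcal C$.

**Step 2: construction of a map.**

Let $X$ be an $A$-module. Write $X=P/K$, with $P$ projective and $K\subseteq JP$. Regard $P$ as an $A$-submodule of $Q=B\otimes_AP$. Since $BJ=J$, both $JK$ and $JP$ are $B$-submodules of $Q$, and
$$JK\subseteq K\subseteq BK\subseteq JP\subseteq P\subseteq Q.$$
Define $B$-modules
$$T=BK/JK\ \subseteq\ Z=JP/JK\ \subseteq\ H=Q/JK,$$
and put $Y=H/T=Q/BK\cong B\otimes_AX$.

The $B$-module $T$ is generated by $K/JK$, which is contained in $s(T)$. Hence $T\in\operatorname{Fac}(B/J)\subseteq\mathcal N$.

Choose an embedding of $H$ in an injective $B$-module $E$, and a left $\mathcal N$-approximation $g\colon Y\to N$. Define three $A$-linear maps:

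- $\alpha\colon X\to E/s(T)$ is induced by $P/JK\subseteq H\subseteq E$. It is well defined because $K/JK\subseteq s(T)$.
- $\beta\colon X\to N$ is the natural map $X\to B\otimes_AX=Y$ followed by $g$.
- $\gamma\colon X\to X/JX$ is the projection.

By (3.1), the target of
$$f=(\alpha,\beta,\gamma)\colon X\longrightarrow E/s(T)\oplus N\oplus X/JX$$
belongs to $\mathcal C$.

**Step 3: $f$ is a left $\mathcal C$-approximation.**

Every map $X\to A/J$ factors through $\gamma$. Every $A$-linear map $X\to Y_i$ factors through a $B$-linear map $Y\to Y_i$, and hence through $\beta$.

It remains to consider a map $h\colon X\to E(Y_i)/s(Y_i)$. Lift it to an $A$-linear map $P\to E(Y_i)$, and extend the lift to a $B$-linear map $\tilde h\colon Q\to E(Y_i)$. Then $\tilde h(K)\subseteq s(Y_i)$. Consequently
$$\tilde h(JK)=0,\qquad \tilde h(BK)\subseteq Y_i.$$
So $\tilde h$ induces a $B$-linear map $H\to E(Y_i)$ taking $T$ into $Y_i$. By injectivity, this extends to a $B$-linear map $u\colon E\to E(Y_i)$.

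From $u(T)\subseteq Y_i$ we get $u(s(T))\subseteq s(Y_i)$. The induced map $\bar u\colon E/s(T)\to E(Y_i)/s(Y_i)$ satisfies $\bar u\alpha=h$.

**Step 4: the cokernel of $f$ belongs to $\mathcal C$.**

Consider the $B$-linear map
$$\theta\colon Z\to E\oplus N,\qquad z\mapsto\big(z,\ g(z+T)\big).$$
Since $JX=JP/K$, formula (2.1) applied to the surjection $\gamma$ gives
$$\operatorname{Cok}f\cong\frac{E/s(T)\oplus N}{(\alpha,\beta)(JX)}\cong\frac{E\oplus N}{\theta(Z)+(s(T)\oplus0)}.$$
But $s(T)\oplus0\subseteq T\oplus0=\theta(T)\subseteq\theta(Z)$. Therefore $\operatorname{Cok}f$ is the restriction of the $B$-module $\operatorname{Cok}\theta$.

This $B$-module is a quotient of $E\oplus N\in\mathcal N$, so it belongs to $\mathcal N$. Hence $\operatorname{Cok}f\in\mathcal C$, and Lemma 2.2 completes the proof. ∎

If $J=\operatorname{rad}B$ and $\mathcal N=\operatorname{mod}B$, the summands $E(Y_i)/s(Y_i)$ are $B$-modules. In that case $M$ has the same additive closure as the generator-cogenerator of [EHIS].

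## 4. Representation-infinite overalgebras

In this section $J=\operatorname{rad}A$ is a two-sided ideal of $B$. Thus $J$ and $DJ$ are $B$-modules. As an $A$-module, $B/J$ is semisimple and has $A/J$ as a direct summand.

For $\mathcal N\subseteq\operatorname{mod}B$, let $\mathcal N_A$ be the subcategory of $\operatorname{mod}A$ consisting of the direct summands of restrictions of objects of $\mathcal N$.

**Lemma 4.1.** *Let $\mathcal N\subseteq\operatorname{mod}B$ be covariantly finite, with $B/J\in\mathcal N$. Then $\mathcal C=\mathcal N_A$ is covariantly finite, and for every $A$-module $X$,*
$$\Sigma_{\mathcal C}X\sim_{\mathcal C}\Sigma_{\mathcal N}(B\otimes_AX).$$

*Proof.* Put $Y=B\otimes_AX$, and let $\eta\colon X\to Y$ be the natural map. Since $JB=J=BJ$, we have
$$\eta(JX)=JY,\qquad Y/JY\cong B\otimes_A(X/JX)\in\operatorname{add}(B/J).$$
Let $g\colon Y\to N$ be a left $\mathcal N$-approximation. By adjunction, $g\eta$ is a left $\mathcal C$-approximation. Adding the canonical projections gives a left $\mathcal C$-approximation and a left $\mathcal N$-approximation
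$$X\to N\oplus X/JX,\qquad Y\to N\oplus Y/JY.$$
By (2.1), both have cokernel $N/g(JY)$. ∎

**Theorem 4.2.** *Suppose there are $B$-modules $G,G'$ such that $\operatorname{Sub}G$ and $\operatorname{Fac}G'$ are finite and $J\oplus DJ\in\operatorname{add}(G\oplus G')$. Then $\operatorname{repdim}A\le3$.*

*Proof.* Put
$$\mathcal S=\operatorname{Sub}(G\oplus B/J),\qquad \mathcal F=\operatorname{Fac}G',\qquad \mathcal N=\operatorname{add}(\mathcal S\cup\mathcal F).$$

Let $Y$ be a $B$-module. Let $Y_{\mathcal S}$ be its quotient by the intersection of the kernels of all maps $Y\to G\oplus B/J$. Then $Y\to Y_{\mathcal S}$ is a surjective left $\mathcal S$-approximation. If $Y\to F$ is a left $\mathcal F$-approximation, then $Y\to F\oplus Y_{\mathcal S}$ is a left $\mathcal N$-approximation. By (2.1), its cokernel is a quotient of $F$. Hence $\mathcal N$ is covariantly finite, and $\Sigma_{\mathcal N}Y\in\mathcal N$ for all $Y$.

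Although $\mathcal N$ need not be finite, $\mathcal C=\mathcal N_A$ is finite. To see this, let $Z\subseteq G^m\oplus(B/J)^m$ be a $B$-submodule, and put $Z_0=Z\cap(B/J)^m$. Since $(B/J)^m$ is semisimple over $A$, the $A$-module $Z_0$ is a direct summand of $G^m\oplus(B/J)^m$, and hence of $Z$. Thus $Z\cong Z_0\oplus Z/Z_0$ over $A$. Here $Z_0$ is semisimple over $A$, and $Z/Z_0\in\operatorname{Sub}G$. Since $\operatorname{Sub}G$ and $\mathcal F$ are finite, so is $\mathcal C$.

The category $\mathcal C$ contains $J$ and $DJ$, and Lemma 4.1 gives $\Sigma_{\mathcal C}X\in\mathcal C$ for all $X$. Now apply Lemma 2.2. ∎

**Proof of Theorem B.**

(1) Take $G=B$ and $G'=DB$ together with $J$ and $DJ$ respectively, that is, $G=B\oplus J$ and $G'=DB\oplus DJ$. Then $\operatorname{Sub}G=\operatorname{Sub}B$ is finite by hypothesis. Also $\operatorname{Fac}G'=\operatorname{Fac}DB$, which is finite for every torsionless-finite algebra [R, 3.2].

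(2) Take $G=DJ$ and $G'=J$. By Proposition 6.1 below, $\operatorname{Fac}({}_BJ)$ is finite. The opposite algebra is also tame, so $\operatorname{Sub}(DJ)=D\operatorname{Fac}(J_B)$ is finite.

In both cases Theorem 4.2 applies. ∎

**Proof of Theorem C.**

We first recall an observation from [EHIS, §5]. For a $B$-module $Z$, the multiplication map $\mu\colon B\otimes_AZ\to Z$ is injective on $J(B\otimes_AZ)=1\otimes JZ$. Its kernel therefore embeds in the top of $B\otimes_AZ$, and so is a semisimple direct summand. Thus
$$B\otimes_AZ\cong Z\oplus S\quad\text{with $S$ a semisimple $B$-module.}\tag{4.1}$$

Put $\mathcal N=\operatorname{add}{}_BN$ and $\mathcal M=\operatorname{add}{}_A(A\oplus DA\oplus N)$. We prove by induction on $d\ge1$ that, for every $A$-module $X$,
$$\Sigma_{\mathcal N}^d(B\otimes_AX)\in\mathcal N\quad\Longrightarrow\quad\Sigma_{\mathcal M}^dX\in\mathcal M.$$
We may assume that $X$ is indecomposable and non-projective. Put $Z=\Sigma_{\mathcal N}(B\otimes_AX)$. Lemmas 2.2 and 4.1 give $\Sigma_{\mathcal M}X\sim_{\mathcal M}Z$. This settles $d=1$.

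For $d>1$, formula (4.1) and $B/J\in\mathcal N$ give
$$\Sigma_{\mathcal N}^{d-1}(B\otimes_AZ)\cong\Sigma_{\mathcal N}^{d-1}Z\in\mathcal N.$$
By induction, $\Sigma_{\mathcal M}^dX\cong\Sigma_{\mathcal M}^{d-1}Z\in\mathcal M$. The theorem follows by applying Lemma 2.1 to both $B$ and $A$. ∎

## 5. An application and two examples

A finite poset $\mathcal P$ is an *interval order* if one can assign real intervals $[l(x),r(x)]$ to its elements so that $x<y$ exactly when $r(x)<l(y)$.

**Corollary 5.1.** *The incidence algebra of a finite interval order, over any field $k$, has representation dimension at most three.*

*Proof.* The incidence algebra $A$ is spanned by the matrix units $e_{xy}$ with $x\le y$. Its radical $J$ is spanned by those with $r(x)<l(y)$.

Let $B$ be spanned by the $e_{xy}$ with $r(x)\le r(y)$. This is a full block triangular matrix algebra containing $A$. It is Morita equivalent to a path algebra of type $\mathbb A$, so it is representation-finite.

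If $r(w)\le r(x)<l(y)$, then $e_{wx}e_{xy}=e_{wy}\in J$. Thus $BJ\subseteq J$, and Theorem A applies. ∎

**Example 5.2 (Theorem A is strictly stronger than the two-sided theorem).**

Let $\mathcal P$ consist of the intervals
$$p_j=[j,j]\quad(-6\le j\le6),\qquad x_i=[-i,i]\quad(1\le i\le5),$$
with $i,j$ integers. Its least element is $o=p_{-6}$ and its greatest element is $z=p_6$. Let $A$ be its incidence algebra over an algebraically closed field, and write $e_y=e_{yy}$.

Given a vector space $V$ with five subspaces $V_{x_1},\dots,V_{x_5}$, put $V_{p_j}=V$ for $j<0$ and $V_{p_j}=0$ for $j\ge0$. Then $\bigoplus_y e_{yz}\otimes V_y$ is a submodule of the projective module $Ae_z\otimes V$. This gives a full exact embedding of the category of five-subspace systems. Hence $A$ is wild and not torsionless-finite. By Corollary 5.1, $\operatorname{repdim}A=3$.

Suppose that $J$ is a two-sided ideal of a finite-dimensional algebra $B'\supseteq A$. We show that $B'$ is representation-infinite.

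The $B'$-module $Je_z$ has basis $v_y=e_{yz}$, for $y<z$. Put $e=e_o+\sum_ie_{x_i}$, and let $\Lambda$ be the image of $eB'e$ in $\operatorname{End}_k(eJe_z)$. Since $\Lambda$ contains the diagonal matrix units, it is spanned by matrix units.

Let $x,y\in\{o,x_1,\dots,x_5\}$, and suppose that $b\in e_xB'e_y$ satisfies $bv_y=v_x$.

- If $w<x$, then $e_{wx}b\in e_wJe_y$ sends $v_y$ to $v_w$. It is therefore nonzero, and $w<y$.
- If $y<w<z$, then $be_{yw}\in e_xJe_w$ sends $v_w$ to $v_x$. It is therefore nonzero, and $x<w$.

Suppose $x=x_i$. The first condition, with $w=p_{-i-1}$, forces $y=x_j$ for some $j\le i$. If $j<i$, the second condition fails for $w=p_{j+1}$. So $y=x$.

It follows that $\Lambda\cong eAe$, the path algebra of the five-subspace quiver. Hence $eB'e$, and therefore $B'$, is representation-infinite.

**Example 5.3 (limits of the hypotheses).**

Let $k$ be algebraically closed, $V=k^3$, and $W=\bigwedge^2V$. Embed $V$ in $\operatorname{Hom}(V,W)$ by the wedge product, and consider
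$$A=\begin{pmatrix}k&0&0\\V&k&0\\W&V&k\end{pmatrix}\subseteq B=\begin{pmatrix}k&0&0\\V&\operatorname{End}V&0\\W&\operatorname{Hom}(V,W)&k\end{pmatrix}.$$
The algebra $A$ is the exterior Beilinson algebra, and $\operatorname{repdim}A=4$ by [O, Example A.7].

Matrix multiplication shows that $\operatorname{rad}A$ is a left ideal of $B$. The algebra $B$ is hereditary, being Morita equivalent to the path algebra with one arrow $1\to2$ and three arrows $2\to3$. Thus Theorem B(1) fails for one-sided ideals.

Now replace the lower right entry of $B$ by $\operatorname{End}W$. This gives a representation-finite algebra $B'$ with $(\operatorname{rad}B')^2=(\operatorname{rad}A)^2$. So the radical in Theorem A cannot be replaced by its square.

## 6. Quotients of the radical of a tame algebra

The following result is due to Chen, Chen, Wen and Xia [CCWX, §5]. We prove it here from the definition of tameness, using the five-subspace problem.

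**Proposition 6.1.** *Let $B$ be a tame algebra over an algebraically closed field $k$, with radical $\mathfrak r$. Then $\operatorname{Fac}(\mathfrak r^i)$ is finite for every $i\ge1$.*

*Proof.* Put $\mathcal G_i=\operatorname{Fac}(\mathfrak r^i)$. For $U\subseteq(\mathfrak r^i)^m$ we have $(\mathfrak r^i)^m/U=\mathfrak r^i(B^m/U)$. So $\mathcal G_i$ consists exactly of the modules $\mathfrak r^iX$. In particular,
$$\mathcal G_{i+1}\subseteq\mathcal G_i,\qquad \mathfrak rY\in\mathcal G_{i+1}\quad\text{for }Y\in\mathcal G_i.$$
This description is Morita invariant, so we may assume that $B$ is basic. Let $t_iX$ denote the largest submodule of $X$ belonging to $\mathcal G_i$.

We use descending induction on $i$, starting from $\mathcal G_i=0$ for large $i$. Fix $i\ge1$ and assume that $\mathcal G_{i+1}$ is finite. Let $Y\in\mathcal G_i$ be indecomposable, and put $R=t_{i+1}Y$. Then $R\supseteq\mathfrak rY$.

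**Step 1.** *For every primitive idempotent $e$, the space*
$$H=\operatorname{Hom}_B(\mathfrak re,Y)/\operatorname{Hom}_B(\mathfrak re,R)$$
*has dimension at most four.*

Suppose that $\dim H\ge5$. The local algebra $\operatorname{End}(Y)$ acts on $H$ and has residue field $k$. Choose submodules $0=H_0\subset H_1\subset\dots\subset H_5$ for this action, with $\dim H_j=j$. Choose maps $h_j\colon\mathfrak re\to Y$ whose classes $\bar h_j$ lie in $H_j\setminus H_{j-1}$.

Fix $n\ge1$, and put $Y'=Y\otimes k^{2n}$ and $R'=R\otimes k^{2n}$. Let $\mathcal V$ be the variety of tuples $v=(v_1,\dots,v_5)$ of injective linear maps $k^n\to k^{2n}$. It has dimension $10n^2$.

For $v\in\mathcal V$, push out the inclusion $(\mathfrak re\otimes k^n)^5\subseteq(Be\otimes k^n)^5$ along the map to $Y'$ with components $h_j\otimes v_j$. This gives an exact sequence
$$0\to Y'\to X_v\to(Be/\mathfrak re)^{5n}\to0.$$
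The $X_v$ form an algebraic family of modules of dimension $d=n(2\dim Y+5)$.

An element $x\in eX_v$ defines a map $\mathfrak re\to Y'$ by $r\mapsto rx$. Taking its class gives a linear map
$$\rho_v\colon eX_v\to H\otimes k^{2n}.$$
This map vanishes on $eY'$, because $\mathfrak rY'\subseteq R'$. It sends the image of $(e\otimes a_j)_j$ to $\sum_j\bar h_j\otimes v_j(a_j)$. Hence
$$\operatorname{Ker}\rho_v=eY',\qquad L_v:=\operatorname{Im}\rho_v=\bigoplus_{j=1}^5\bar h_j\otimes\operatorname{Im}v_j.$$

We claim that $t_iX_v=Y'$. Certainly $Y'\subseteq t_iX_v$. The module $\mathfrak r\,t_iX_v$ belongs to $\mathcal G_{i+1}$ and is contained in $Y'$, so it is contained in $R'$. Thus $\rho_v$ vanishes on $e\,t_iX_v$, which gives $e(t_iX_v/Y')=0$. Since $t_iX_v/Y'$ is a direct sum of copies of $Be/\mathfrak re$, it is zero. This proves the claim.

Consequently, an isomorphism $X_v\to X_w$ restricts to an automorphism $u$ of $Y'$, and $u(L_v)=L_w$. Let $\bar u\in\mathrm{GL}_{2n}(k)$ be the reduction of $u$ modulo the radical of $\operatorname{End}(Y')$. The map $u$ preserves each $H_j\otimes k^{2n}$ and acts as $\bar u$ on $(H_j/H_{j-1})\otimes k^{2n}$. The image of $L_v\cap(H_j\otimes k^{2n})$ in this quotient is $\operatorname{Im}v_j$. Therefore
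$$w_j=\bar u\,v_j\,g_j\qquad\text{for some }g_1,\dots,g_5\in\mathrm{GL}_n(k).$$
So the set of $w$ with $X_w\cong X_v$ has dimension at most $4n^2+5n^2=9n^2$.

Since $B$ is tame, the indecomposables of each dimension lie in finitely many one-parameter families, where constant families are allowed. Taking direct sums, we obtain finitely many algebraic families $(Z_c)_{c\in C}$, each with $\dim C\le d$, that contain all $d$-dimensional modules up to isomorphism.

For each such family, the set $\{(v,c):X_v\cong Z_c\}$ is constructible. Projecting to $C$ shows that it has dimension at most $d+9n^2$. The projections of these sets to $\mathcal V$ cover $\mathcal V$. Hence
$$10n^2\le9n^2+n(2\dim Y+5),$$
which is false for large $n$.

**Step 2.** *The indecomposables in $\mathcal G_i$ have bounded dimension.*

Since $Y\in\operatorname{Fac}\mathfrak r$, Step 1 gives $\dim(Y/R)\le4\dim\mathfrak r$. Also $Y/R$ is semisimple.

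If $Y=R$, then $Y$ belongs to the finite category $\mathcal G_{i+1}$. Otherwise, write $R=\bigoplus_jG_j^{m_j}$, where the $G_j$ are the indecomposables of $\mathcal G_{i+1}$.

Suppose that $m_j>\dim\operatorname{Ext}^1_B(Y/R,G_j)$ for some $j$. Then a linear change of coordinates in $G_j^{m_j}$ makes one component of the class of $0\to R\to Y\to Y/R\to0$ vanish. So $G_j$ is a proper direct summand of $Y$, which is impossible. Hence every $m_j$ is bounded independently of $Y$, and so is $\dim Y$.

**Step 3.** *$\mathcal G_i$ is finite.*

This is the standard argument for the first Brauer–Thrall theorem. Let $b$ be the bound from Step 2. By the Harada–Sai lemma [ARS, VI.1], any composite of $2^b$ non-isomorphisms between indecomposables of $\mathcal G_i$ is zero.

For each indecomposable $Z\in\mathcal G_i$, choose a right almost split map $Z'\to Z$ in $\operatorname{mod}B$. Every map to $Z$ from an indecomposable $Y\in\mathcal G_i$ with $Y\not\cong Z$ factors through $t_iZ'\to Z$. The restrictions of this last map to indecomposable summands are non-isomorphisms.

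Let $\mathcal U_0$ be the set of isomorphism classes of indecomposable summands of $t_i(DB)$. Let $\mathcal U_{m+1}$ be the corresponding set for the modules $t_iZ'$ with $Z\in\mathcal U_m$. All these sets are finite.

Every indecomposable $Y\in\mathcal G_i$ has a nonzero map to a member of $\mathcal U_0$. If $Y$ belonged to none of $\mathcal U_0,\dots,\mathcal U_{2^b-1}$, repeated factorization would give a nonzero composite
$$Y\to Z_{2^b}\to\dots\to Z_1\to Z_0,\qquad Z_m\in\mathcal U_m,$$
in which every $Z_{m+1}\to Z_m$ is a non-isomorphism. This contradicts the Harada–Sai lemma. Hence $\mathcal G_i$ is finite. ∎
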